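\documentclass[letterpaper,12pt,reqno]{amsart}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\into}{\hookrightarrow}
\newcommand{\cin}{\subseteq}
\newcommand{\sm}{\smallsetminus}
\newcommand{\boxprod}{\mathbin{\square}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\mcW}{\mathcal{W}}
\newcommand{\sSet}{\mathsf{sSet}}
\newcommand{\ssSet}{\mathsf{ssSet}}
\newcommand{\Hom}{\mathsf{Hom}}
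\newcommand{\Map}{\mathsf{Map}}
\newcommand{\Bdry}{\mathsf{Bdry}}
\newcommand{\Horn}{\mathsf{Horn}}
\newcommand{\Mono}{\mathsf{Mono}}
\newcommand{\TSH}{\mathsf{2SH}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\esd}{\operatorname{esd}}
\newcommand{\arxiv}[1]{\href{https://arxiv.org/abs/#1}{arXiv:#1}}

\begin{document}

\title{Quasi-2-Segal sets, four simplices at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Feller's theorem that the quasi-2-Segal sets are the fibrant objects of a model structure on simplicial sets, and that this model structure is Quillen equivalent to the one for complete 2-Segal spaces. Filling a 2-Segal horn adds four non-degenerate simplices, and we handle each inclusion in the proof by sorting its missing simplices into such groups of four. The same method gives the path space and edgewise subdivision criteria, the latter in a stronger form that Feller expected to hold.
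\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In a Segal space, an $n$-simplex is determined up to homotopy by a chain of $n$ edges. The 2-Segal spaces of Dyckerhoff-Kapranov \cite{DK}, found independently by G\'alvez-Kock-Tonks \cite{GKT} under the name of decomposition spaces, replace this chain with a triangulation of the $(n+1)$-gon. They include the output of Waldhausen's $S_\bullet$ construction, and they underlie both Hall algebras and incidence coalgebras.

By a theorem of Joyal-Tierney \cite{JT}, complete Segal spaces can be traded for quasi-categories, which are simplicial sets satisfying a horn filling condition. Feller \cite{Feller} found the filling condition that does the same for 2-Segal spaces. For a diagonal $\{i,j\}$ of the polygon with vertices $0,\ldots,n$, the \emph{2-Segal horn} $\Lambda^{i,j}[n]\cin\Delta[n]$ is the union of the faces $d_k\Delta[n]$ with $k\neq i,j$. A simplicial set in which all such horns can be filled is a \emph{quasi-2-Segal set}. Our purpose is to give a simpler proof of the main theorem about them.

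\begin{thm*}[Feller {\cite[Thms.~6.6 and 7.2]{Feller}}]\leavevmode
\begin{enumerate}
\item \emph{(Theorem \ref{thm:model}, Corollary \ref{cor:properties})} The category of simplicial sets has a cofibrantly generated model structure with the monomorphisms as cofibrations and the quasi-2-Segal sets as fibrant objects. It is the localization of the minimal model structure at the 2-Segal spine inclusions.
\item \emph{(Proposition \ref{prop:augmented})} This model structure is homotopically-behaved, in the sense that $J$-augmented horns can be filled in its fibrant objects.
\item \emph{(Theorem \ref{thm:equiv})} Both Joyal-Tierney adjunctions are Quillen equivalences between this model structure and the one for complete 2-Segal spaces.
\end{enumerate}
\end{thm*}

The only earlier proof we know is the original one. It first establishes a path space criterion. It then combines this criterion with a retract argument, a calculation with joins, and the pushout-product theorem for inner anodyne maps to obtain a pushout-product theorem for 2-Segal horns. The model structure comes from augmented horn lifting and the existence theorem of a second paper \cite{Feller:generalizing}. The Quillen equivalences come from the theorem on iso-horns of a third paper \cite{Feller:minimal} and from Ara's comparison theorem \cite[Thm.~4.11]{Ara}.

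Our proof of (1) and (3) uses none of these intermediate results except the pushout-product theorem for 2-Segal horns, which we prove directly. Filling a horn $\Lambda^{i,j}[n]$ adds the four simplices
\[
\tau,\qquad d_i\tau,\qquad d_j\tau,\qquad d_id_j\tau.
\]
An inclusion is therefore built from 2-Segal horns once its missing simplices have been sorted into such blocks of four, in a suitable order (Lemma \ref{lem:blocks}). We write down the blocks for the two inclusions
\begin{align*}
(\Lambda^{i,j}[n]\times\Delta[m])\cup(\Delta[n]\times\partial\Delta[m])&\into\Delta[n]\times\Delta[m] &&(m\geq 0),\\
(\{0\}\times\Delta[m])\cup(J\times\partial\Delta[m])&\into J\times\Delta[m] &&(m\geq 1),
\end{align*}
where $J$ is the nerve of the free-living isomorphism. These two calculations verify the two hypotheses of Cisinski's existence theorem, so the model structure follows at once. Cutting a polygon along a diagonal relates horns to spines, and the Quillen equivalences then follow by looking at the rows of a simplicial space. The only results we quote are the general facts about model categories listed in Section \ref{sec:background}. None of them concerns quasi-categories or 2-Segal objects.

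The remaining characterizations of quasi-2-Segal sets in \cite{Feller} are no longer needed for the main theorem, but they also follow quickly.

\vspace{2mm}

\noindent\textbf{Corollary \ref{cor:criteria}.} \emph{Each of the following is equivalent to $X$ being a quasi-2-Segal set: both path spaces of $X$ are quasi-categories; restriction from $\Map(\Delta[3],X)$ to each triangulation of the square is a trivial fibration; the edgewise subdivision of $X$ is a quasi-category.}

\vspace{2mm}

For the last condition we prove more, namely that the inclusions which define it generate all 2-Segal anodyne maps. This was stated as an expectation in \cite[Rmk.~6.8]{Feller}.

Several ideas here are borrowed. Lemma \ref{lem:blocks} is the analogue, for horns with two missing faces, of Moss's regular pairings \cite[\S 2]{Moss}, which are a form of Forman's discrete Morse theory \cite{Forman}. In Proposition \ref{prop:hornprod} we run Moss's pairing for a product of simplices in two columns at once. Corollary \ref{cor:fixed} is analogous to the pivot trick of Abell\'an Garc\'ia-Stern \cite[Lem.~1.10]{AS}, from whom we take the word ``pivot.'' The alternating strings in Propositions \ref{prop:Jprod} and \ref{prop:augmented} extend Feller's filtration of a single iso-horn \cite[Lem.~7.7]{Feller}, and the three retractions in Section \ref{sec:criteria} are also Feller's. Section \ref{sec:vs} adapts arguments of Joyal-Tierney \cite{JT}, whose general forms are found in \cite[\S 2.3]{Cisinski:Asterisque} and \cite{Ara}.

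\subsection{Organization}

Section \ref{sec:background} fixes notation and states the facts we quote. In Section \ref{sec:blocks}, we prove the lemma on blocks and compare horns with spines. In Section \ref{sec:products}, we treat the two inclusions displayed above. We obtain the model structure in Section \ref{sec:model} and the Quillen equivalences in Section \ref{sec:vs}, which completes the proof of the main theorem. Section \ref{sec:criteria} contains the further criteria.

\section{Background}\label{sec:background}

\subsection{Simplicial sets and saturated classes}

We write $\sSet$ for the category of simplicial sets. The symbols $\Bdry$, $\Horn$, and $\Mono$ denote the boundary inclusions, the ordinary horn inclusions, and the monomorphisms. A class of maps is \emph{saturated} if it contains the isomorphisms and is closed under pushouts, transfinite composites, and retracts. The saturated class generated by $S$ is written $\ol{S}$; for example, $\ol{\Bdry}=\Mono$.

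The \emph{pushout-product} of inclusions $f\colon A\into B$ and $g\colon C\into D$ is
\[
f\boxprod g\colon (A\times D)\cup(B\times C)\into B\times D.
\]
For sets of inclusions $S$ and $T$, the adjunction between products and mapping objects gives the standard containment
\begin{equation}\label{eq:sat}
\ol{S}\boxprod\ol{T}\cin\ol{S\boxprod T}.
\end{equation}

Let $E[n]$ be the nerve of the groupoid with objects $0,\ldots,n$ and a unique morphism between any two objects, and put $J=E[1]$ and $\partial J=\{0\}\cup\{1\}$. A map into $E[n]$ is the same as a function on vertices. Hence $E[n]\to\ast$ is a \emph{trivial fibration}, that is, it has the right lifting property with respect to $\Mono$.

\subsection{2-Segal horns and spines}

Regard $[n]=\{0,\ldots,n\}$ as the vertex set of a convex polygon, so that a pair $i<j$ is a \emph{diagonal} when $j>i+1$ and $(i,j)\neq(0,n)$. We write $\TSH$ for the set of 2-Segal horn inclusions $\Lambda^{i,j}[n]\into\Delta[n]$, and we call the maps in $\ol{\TSH}$ \emph{2-Segal anodyne}. A simplex of $\Delta[n]$ lies outside $\Lambda^{i,j}[n]$ exactly when it contains every vertex other than $i$ and $j$. Passing to opposite simplicial sets turns $\Lambda^{i,j}[n]$ into $\Lambda^{n-j,n-i}[n]$, and so preserves 2-Segal anodyne maps and quasi-2-Segal sets.

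For $n\geq 3$, the triangles of a triangulation of the polygon form a subcomplex $\mcT\cin\Delta[n]$, called a \emph{2-Segal spine}. By the \emph{dimension} of a horn or spine inclusion we mean $n$.

\subsection{Model structures}

A \emph{Cisinski model structure} on $\sSet$ is a cofibrantly generated model structure whose cofibrations are the monomorphisms. In any such model structure, the maps $E[n]\to\ast$ and $\{0\}\into J$ are weak equivalences. The \emph{localization of the minimal model structure} at a set of maps is the Cisinski model structure with the smallest class of weak equivalences containing that set. Besides the basic theory of Quillen adjunctions \cite[Ch.~1]{Hovey}, we use the following facts.

\begin{enumerate}[label=(M\arabic*),series=facts]
\item\label{M:cis} Let $S$ be a set of monomorphisms such that $\ol{S}$ contains $(\{0\}\into J)\boxprod\Mono$ and $(\partial J\into J)\boxprod\ol{S}$. Then there is a Cisinski model structure on $\sSet$ in which a map with fibrant codomain is a fibration if and only if it has the right lifting property with respect to $S$. See \cite[Thm.~1.3.22, Prop.~1.3.36]{Cisinski:Asterisque}, and also \cite[Thm.~2.4.19]{Cisinski:Cambridge}.
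\item\label{M:quillen} An adjunction between model categories is Quillen if the left adjoint preserves cofibrations and the right adjoint takes fibrations between fibrant objects to fibrations \cite[Prop.~7.15]{JT}.
\item\label{M:real} In a simplicial model category, a levelwise weak equivalence of Reedy cofibrant simplicial objects induces a weak equivalence of realizations \cite[Thm.~18.6.6]{Hirschhorn}.
\end{enumerate}

\subsection{Simplicial spaces}

We write $\ssSet$ for the category of simplicial spaces. An object $W$ has \emph{columns} $W_{m,\bullet}$ and \emph{rows} $W_{\bullet,n}$. The functors $p_1^*,p_2^*\colon\sSet\to\ssSet$ are given by $(p_1^*A)_{m,n}=A_m$ and $(p_2^*K)_{m,n}=K_n$.

\begin{enumerate}[resume*=facts]
\item\label{M:reedy} The \emph{vertical Reedy model structure} on $\ssSet$ is simplicial, with tensors $W\times p_2^*K$. Its cofibrations are the monomorphisms, which are generated by $p_1^*(\Bdry)\boxprod p_2^*(\Bdry)$. Its trivial cofibrations are generated by $p_1^*(\Bdry)\boxprod p_2^*(\Horn)$. See \cite[\S 2]{JT}.
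\item\label{M:loc} Its left Bousfield localization at a set of maps $L$ exists and is simplicial, with the same cofibrations and tensors. A left Quillen functor out of the vertical Reedy model structure which takes $L$ to weak equivalences is left Quillen for the localization. See \cite[Thms.~4.1.1 and 3.3.20]{Hirschhorn}.
\end{enumerate}

The \emph{model structure for complete 2-Segal spaces} \cite[\S 7]{Feller} is this localization when $L$ consists of the images under $p_1^*$ of the 2-Segal spine inclusions and of $\{0\}\into J$. We denote it by $\mcN$.

\section{Blocks and 2-Segal horns}\label{sec:blocks}

In this section, we prove our criterion for an inclusion to be 2-Segal anodyne. As a first application, we show that 2-Segal horns and 2-Segal spines are interchangeable for homotopical purposes.

\subsection{Blocks}

Let $A\cin B$ be subcomplexes of the nerve of a preordered set. We write a simplex as the \emph{word} $x_0x_1\cdots x_n$ of its vertices, so that a face map deletes a letter. A word is non-degenerate when no two consecutive letters are equal. Every word is a degeneracy of its \emph{reduction}, obtained by merging equal consecutive letters. We call a word \emph{missing} if it is non-degenerate and lies in $B$ but not in $A$.

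\begin{defn}
A \emph{block} is a set of four missing words of the form
\[
\alpha\,x\,\beta\,y\,\gamma,\qquad \alpha\,\beta\,y\,\gamma,\qquad \alpha\,x\,\beta\,\gamma,\qquad \alpha\,\beta\,\gamma,
\]
where $x$ and $y$ are letters and the strings $\beta$ and $\alpha\gamma$ are nonempty. The longest word is the \emph{top} of the block, and the displayed occurrences of $x$ and $y$ are its \emph{pivots}.
\end{defn}

The conditions on $\beta$ and $\alpha\gamma$ say that the positions of the pivots form a diagonal.

\begin{lem}\label{lem:blocks}
Suppose that the missing words of $A\cin B$ are partitioned into blocks, and that each block is assigned a natural number, its rank. Suppose that deleting a non-pivot letter from a top of rank $r$, and then reducing, always gives a word in $A$, a word of rank less than $r$, or a top of rank $r$. Then $A\into B$ is a transfinite composite of pushouts of 2-Segal horn inclusions, each of which attaches one top.
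\end{lem}

\begin{proof}
Well-order the blocks, first by rank, then by the length of the top, and then arbitrarily. We adjoin the tops to $A$ in this order, and show by induction that each step adds exactly the four words of its block.

Let $A'$ be the subcomplex constructed before we reach a top $\tau\colon\Delta[n]\to B$ with pivots in positions $i<j$. For $k\neq i,j$, the reduction of $d_k\tau$ lies in $A$ or in an earlier block. Thus $\tau$ restricts to a map $\Lambda^{i,j}[n]\to A'$. The four non-degenerate simplices of $\Delta[n]$ outside the horn go to the four words of the block, which are distinct, non-degenerate, and not in $A'$. The map $A'\sqcup_{\Lambda^{i,j}[n]}\Delta[n]\to B$ therefore takes distinct non-degenerate simplices to distinct non-degenerate simplices. By the Eilenberg-Zilber lemma it is an isomorphism onto its image, which is $A'$ with $\tau$ adjoined.
\end{proof}

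In the simplest case, all blocks have the same pivots.

\begin{cor}\label{cor:fixed}
Let $A\cin B\cin\Delta[n]$ and $0\leq i<j\leq n$. Suppose that every missing word has a letter strictly between $i$ and $j$ and a letter outside the interval $[i,j]$, and that it remains missing when $i$ or $j$ is inserted or deleted. Then $A\into B$ is a composite of pushouts of 2-Segal horn inclusions of dimension at most $\dim B$.
\end{cor}

\begin{proof}
Group together the missing words which agree apart from the letters $i$ and $j$, and give each of these blocks rank $0$. Deleting a non-pivot letter from a top leaves a word containing $i$ and $j$, which is either in $A$ or a top.
\end{proof}

\subsection{Horns and spines}

We say that a class $\mcW$ of monomorphisms has \emph{right cancellation} if, for composable monomorphisms $u$ and $v$, it contains $v$ whenever it contains $u$ and $vu$.

\begin{prop}\label{prop:spines}
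A saturated class $\mcW$ of monomorphisms with right cancellation contains all 2-Segal horn inclusions if and only if it contains all 2-Segal spine inclusions.
\end{prop}

\begin{proof}
Suppose that $\mcW$ contains one of the two families, and assume inductively that it contains both in dimensions less than $n$. Let $\mcT\cin\Delta[n]$ be a 2-Segal spine containing the diagonal $\{i,j\}$. This diagonal cuts the polygon into two smaller polygons. Let $D$ be the union of the two simplices spanned by their vertex sets, so that
\[
\mcT\cin D\cin\Lambda^{i,j}[n]\cin\Delta[n].
\]
The two simplices meet in the edge $ij$, and $\mcT$ triangulates each smaller polygon. Hence the first inclusion is a composite of at most two pushouts of spine inclusions of dimension less than $n$. The missing words of the second inclusion are those which have a letter strictly on each side of the diagonal and omit some letter other than $i$ and $j$. By Corollary \ref{cor:fixed}, this inclusion is built from 2-Segal horns of dimension less than $n$.

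Thus $\mcT\into\Lambda^{i,j}[n]$ is in $\mcW$, and so $\mcT\into\Delta[n]$ is in $\mcW$ if and only if $\Lambda^{i,j}[n]\into\Delta[n]$ is. Since every 2-Segal spine contains a diagonal and every diagonal lies in a 2-Segal spine, the induction is complete.
\end{proof}

\section{Two pushout-products}\label{sec:products}

We now find blocks for the two inclusions displayed in the introduction. Nothing else is needed to construct the model structure.

\begin{prop}\label{prop:hornprod}
For every 2-Segal horn and every $m\geq 0$, the map
\[
(\Lambda^{i,j}[n]\into\Delta[n])\boxprod(\partial\Delta[m]\into\Delta[m])
\]
is 2-Segal anodyne.
\end{prop}

\begin{proof}
Passing to opposites if necessary, we may assume $i<j<n$. A chain in $[n]\times[m]$ is missing exactly when its first coordinates cover $[n]\sm\{i,j\}$ and its second coordinates cover $[m]$. In particular, $i+1$ and $j+1$ occur as first coordinates. Let $(i+1,a)$ and $(j+1,b)$ be the earliest letters in which they occur, and put
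\[
x=(i,a),\qquad y=(j,b).
\]
The letter $x$ either stands immediately before $(i+1,a)$ or can be inserted there, and likewise for $y$ and $(j+1,b)$. Inserting or deleting $x$ or $y$ affects neither the two covering conditions nor the numbers $a$ and $b$. These operations therefore partition the missing words into sets of four. Each set is a block, because $(i+1,a)$ lies between the pivots and $(j+1,b)$ lies after them. Give this block rank $2m-a-b$.

Suppose that deleting a non-pivot letter from a top leaves a missing word. Neither $a$ nor $b$ can decrease. If one of them increases, then the rank drops. Otherwise, the pivots are unchanged and both are still present, so we have a top of the same rank. Lemma \ref{lem:blocks} applies.
\end{proof}

\begin{prop}\label{prop:Jprod}
For every $m\geq 1$, the map $(\{0\}\into J)\boxprod(\partial\Delta[m]\into\Delta[m])$ is 2-Segal anodyne.
\end{prop}

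\begin{proof}
The product $J\times\Delta[m]$ is the nerve of $\{0,1\}\times[m]$, preordered by the second coordinate. We write a non-degenerate word as $w_0|w_1|\cdots|w_m$, where $w_k$ is the alternating string of 0s and 1s lying over $k\in[m]$. The word is missing exactly when every $w_k$ is nonempty and some $w_k$ contains a 1.

The first string $w_k$ which contains a 1 has one of the forms
\[
0v0,\qquad v0,\qquad 0v,\qquad v
\]
for a unique string $v$ that begins and ends with 1. Letting $w_k$ range over these four forms, with the other strings fixed, partitions the missing words into sets of four. Each set is a block, because $v$ is nonempty and, as $m\geq 1$, there are letters outside $w_k$. Let the rank be the total number of 1s.

Now delete a non-pivot letter from a top and reduce. If the letter is a 1, or a 0 in the interior of its string, then the number of 1s drops. Otherwise it is a 0 at an end of some $w_\ell$ with $\ell\neq k$. In that case, either $w_\ell$ becomes empty and the word is no longer missing, or we have a top of the same rank. Lemma \ref{lem:blocks} applies.
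\end{proof}

\begin{ex}
In $J\times\Delta[1]$, the block of the edge $1|0$ consists of $010|0$, $10|0$, $01|0$, and $1|0$. The other two faces of the top are $00|0$, which lies in $\{0\}\times\Delta[1]$, and $010|$, which lies in $J\times\{0\}$. They form a horn $\Lambda^{0,2}[3]$.
\end{ex}

\section{The model structure}\label{sec:model}

In this section, we prove parts (1) and (2) of the main theorem.

\subsection{Existence and first properties}

Proposition \ref{prop:Jprod} excludes only the map $\{0\}\into J$ itself, so we add this map to our generators and put
\[
\mcS=\TSH\cup\{\{0\}\into J\}.
\]

\begin{thm}\label{thm:model}
There is a Cisinski model structure $\mcM$ on $\sSet$ in which an object is fibrant if and only if it is a quasi-2-Segal set. A map between quasi-2-Segal sets is a fibration if and only if it has the right lifting property with respect to $\mcS$.
\end{thm}

\begin{proof}
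Propositions \ref{prop:hornprod} and \ref{prop:Jprod} give $\mcS\boxprod\Bdry\cin\ol{\mcS}$. By \eqref{eq:sat}, it follows that
\begin{equation}\label{eq:closed}
\ol{\mcS}\boxprod\Mono\cin\ol{\mcS}.
\end{equation}
Both hypotheses of \ref{M:cis} are special cases of \eqref{eq:closed}. Since $\{0\}\into J$ has a retraction, every map out of $\{0\}$ extends to $J$. The fibrant objects are therefore determined by $\TSH$ alone.
\end{proof}

The next lemma recognizes left Quillen functors out of $\mcM$.

\begin{lem}\label{lem:recognition}
Let $F$ be a left adjoint from $\sSet$ to a model category which takes monomorphisms to cofibrations and $\{0\}\into J$ to a weak equivalence. If $F$ takes either all 2-Segal horn inclusions or all 2-Segal spine inclusions to weak equivalences, then $F$ is left Quillen for $\mcM$.
\end{lem}

\begin{proof}
The monomorphisms which $F$ takes to trivial cofibrations form a saturated class with right cancellation. By Proposition \ref{prop:spines}, this class contains $\mcS$ in either case. The right adjoint thus takes fibrations to maps with the right lifting property with respect to $\mcS$. By Theorem \ref{thm:model} it preserves fibrant objects and the fibrations between them, so \ref{M:quillen} applies.
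\end{proof}

\begin{cor}\label{cor:properties}
The model structure $\mcM$ is the localization of the minimal model structure at the 2-Segal spine inclusions. It is also cartesian: the pushout-product of a monomorphism with a trivial cofibration is a trivial cofibration.
\end{cor}

\begin{proof}
The spine inclusions are trivial cofibrations in $\mcM$ by Proposition \ref{prop:spines}. If they are weak equivalences in a Cisinski model structure $\mcM'$, then the identity $\mcM\to\mcM'$ is left Quillen by Lemma \ref{lem:recognition}. As all objects are cofibrant, it preserves weak equivalences, which proves the first claim.

For the second, \eqref{eq:closed} and Lemma \ref{lem:recognition} show that the product with any simplicial set is a left Quillen functor $\mcM\to\mcM$. Given $A\into B$ and a trivial cofibration $C\into D$, consider
\[
B\times C\into(A\times D)\cup(B\times C)\into B\times D.
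\]
The composite is a trivial cofibration, and so is the first map, being a pushout of $A\times C\into A\times D$. The claim follows by 2-out-of-3.
\end{proof}

\subsection{Augmented horns}

A \emph{$J$-augmented horn inclusion} is obtained from an ordinary horn inclusion $\Lambda^a[n]\into\Delta[n]$, with $n\geq 2$, by gluing a copy of $J$ to both sides. The edge $0\to 1$ of $J$ is identified with the edge $a\to a+1$ or with the edge $a-1\to a$. The following proposition is part (2) of the main theorem; the later sections do not depend on it.

\begin{prop}\label{prop:augmented}
Every map from a $J$-augmented horn to a quasi-2-Segal set extends along the $J$-augmented horn inclusion.
\end{prop}

\begin{proof}
Passing to opposites if necessary, we may assume that $J$ is glued along $a\to b$, where $b=a+1$. Let $B$ be the nerve of the preorder obtained from $[n]$ by adding the relation $b\leq a$. The full subcomplex of $B$ on $\{a,b\}$ is a copy of $J$, and the augmented horn inclusion is the first map in
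\[
A=\Lambda^a[n]\cup J\ \cin\ \Delta[n]\cup J\ \cin\ B.
\]
It suffices to show that $A\into B$ is 2-Segal anodyne.

Put $O=[n]\sm\{a,b\}$, which is nonempty. A non-degenerate word of $B$ amounts to a subset $U\cin O$ together with an alternating string $w$ in $a$ and $b$. There are two kinds of missing words.
\begin{itemize}
\item Rank $0$: we have $\varnothing\neq U\neq O$, and $w$ contains $ba$. Then $w$ is one of $avb$, $vb$, $av$, $v$ for a unique $v=(ba)^s$ with $s\geq 1$.
\item Rank $1$: we have $U=O$, and $w$ contains $b$. Then $w$ is one of $ava$, $va$, $av$, $v$ for a unique $v=(ba)^{s-1}b$ with $s\geq 1$.
\end{itemize}
Fixing $U$ and $v$ gives a block, whose pivots are the two ends of $avb$ or $ava$.

Deleting an interior letter of $w$ from a top and reducing shortens $w$ by two letters and keeps its first and last letters. The result is a top of the same rank if $s>1$, and it is in $A$ if $s=1$. Deleting a letter of $U$ from a top of rank $0$ gives a top of rank $0$ or a word in $J$. Doing so from a top of rank $1$ gives a word of rank $0$ or a word in $A$. Lemma \ref{lem:blocks} applies.
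\end{proof}

\begin{rmk}
Feller derives this proposition from a lemma on inverting homotopies \cite[Lem.~6.1]{Feller}. That lemma extends a map to $\Delta[n+2]$, for $n\geq 2$, from the union of the faces $d_{j+1}$ and $d_{j+2}$, the 3-simplex on $\{j,\ldots,j+3\}$, and any set of faces $d_k$ with $k\notin\{j,\ldots,j+3\}$. It is an instance of Corollary \ref{cor:fixed}, with pivots $j$ and $j+3$.
\end{rmk}

\section{Comparison with complete 2-Segal spaces}\label{sec:vs}

We turn to part (3) of the main theorem. The first Joyal-Tierney adjunction is $p_1^*\dashv i_1^*$, where $i_1^*W=W_{\bullet,0}$. The second is $t_!\dashv t^!$, where $t^!\colon\sSet\to\ssSet$ is given by
\[
(t^!X)_{m,n}=\Hom(\Delta[m]\times E[n],X).
\]
Let $k_!\colon\sSet\to\sSet$ be the colimit-preserving functor with $k_!\Delta[n]=E[n]$. Then
\begin{equation}\label{eq:t}
t_!(p_1^*A\times p_2^*K)\cong A\times k_!K,
\end{equation}
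since both sides preserve colimits in each variable and they agree on standard simplices. In particular, $t_!p_1^*\cong\id$ and $i_1^*t^!\cong\id$.

\begin{lem}\label{lem:leftquillen}
The functors $p_1^*\colon\mcM\to\mcN$ and $t_!\colon\mcN\to\mcM$ are left Quillen.
\end{lem}

\begin{proof}
For $p_1^*$, apply Lemma \ref{lem:recognition} and the definition of $\mcN$.

A union of faces of $\Delta[n]$ is obtained by gluing those faces along their pairwise intersections, and the faces of $E[n]$ intersect in the same pattern. Hence $k_!$ takes a union of faces of $\Delta[n]$ to the corresponding union of faces of $E[n]$. In particular, $k_!(\Bdry)$ and $k_!(\Horn)$ consist of monomorphisms.

We claim that a union of $r$ faces of $E[n]$, where $1\leq r\leq n$, is weakly equivalent to a point in $\mcM$. For $r=1$ it is $E[n-1]$. For $r>1$, it is obtained from a union of $r-1$ faces by attaching a copy of $E[n-1]$ along $r-1$ of its own faces. By induction on $r$, this attachment is a pushout of a trivial cofibration, and the claim follows. The case $r=n$ shows that $k_!(\Horn)$ consists of trivial cofibrations.

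By \eqref{eq:t}, the functor $t_!$ takes $p_1^*f\boxprod p_2^*g$ to $f\boxprod k_!g$. Since $\mcM$ is cartesian, \ref{M:reedy} shows that $t_!$ is left Quillen for the vertical Reedy model structure. It takes the maps defining $\mcN$ to the 2-Segal spine inclusions and $\{0\}\into J$. These are weak equivalences in $\mcM$, so \ref{M:loc} applies.
\end{proof}

\begin{lem}\label{lem:counit}
If $W$ is vertical Reedy fibrant, then the counit $p_1^*i_1^*W\to W$ is a weak equivalence in $\mcN$.
\end{lem}

\begin{proof}
On the $n$th row, the counit is the degeneracy map $W_{\bullet,0}\to W_{\bullet,n}$. It is a section of the map $W_{\bullet,n}\to W_{\bullet,0}$ induced by a vertex $v\colon\Delta[0]\into\Delta[n]$. The latter map is a trivial fibration, because lifting against a monomorphism $f$ amounts to extending a map into $W$ along the Reedy trivial cofibration $p_1^*f\boxprod p_2^*v$. The counit is therefore a weak equivalence of $\mcM$ on every row.

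Every simplicial space $V$ is naturally the realization of its rows:
\[
V\cong\int^{[n]\in\Delta}p_1^*(V_{\bullet,n})\times p_2^*\Delta[n].
\]
The simplicial object $[n]\mapsto p_1^*(V_{\bullet,n})$ is Reedy cofibrant in $\mcN$, since in each bidegree its latching maps are inclusions of sets of degenerate simplices. The functor $p_1^*$ preserves weak equivalences by Lemma \ref{lem:leftquillen}, as all objects of $\mcM$ are cofibrant. By \ref{M:real}, a map which is a weak equivalence of $\mcM$ on every row is thus a weak equivalence in $\mcN$.
\end{proof}

\begin{thm}\label{thm:equiv}
Both $p_1^*\dashv i_1^*$ and $t_!\dashv t^!$ are Quillen equivalences between $\mcM$ and $\mcN$.
\end{thm}

\begin{proof}
Both are Quillen adjunctions by Lemma \ref{lem:leftquillen}. Since all objects of $\mcM$ are cofibrant, Lemma \ref{lem:counit} says that the derived counit of the first is invertible, so $\mathbf{R}i_1^*$ is fully faithful. From $i_1^*t^!\cong\id$ we get $\mathbf{R}i_1^*\circ\mathbf{R}t^!\cong\id$, so $\mathbf{R}i_1^*$ is also essentially surjective. It is therefore an equivalence of homotopy categories, and $\mathbf{R}t^!$ is an inverse equivalence.
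\end{proof}

This completes the proof of the main theorem.

\section{Path space and edgewise subdivision criteria}\label{sec:criteria}

We finish with three other generating sets for the 2-Segal anodyne maps, each of which gives a characterization of quasi-2-Segal sets. We first identify the extension problems involved.

The $n$-simplices of the left and right \emph{path spaces} of $X$ are the $(n+1)$-simplices of $X$, with the simplicial operators leaving the first, respectively last, vertex untouched. An inner horn in a path space is thus a 2-Segal horn in $X$ of the form $\Lambda^{0,j}[n]$, respectively $\Lambda^{i,n}[n]$.

For $n\geq 1$, let $\Delta[\pm n]$ be the simplex with vertices $-n<\cdots<-1<1<\cdots<n$. An $(n-1)$-simplex of the \emph{edgewise subdivision} $\esd X$ is a map $\Delta[\pm n]\to X$, and its faces are obtained by deleting a pair $\pm k$. Let $A^j[\pm n]\cin\Delta[\pm n]$ consist of the words which omit both $k$ and $-k$ for some $k\in\{1,\ldots,n\}\sm\{j\}$. An inner horn in $\esd X$ is then a map $A^j[\pm n]\to X$ with $1<j<n$.

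\begin{thm}\label{thm:generators}
Each of the following sets generates the class of 2-Segal anodyne maps:
\begin{enumerate}[label=\textup{(\alph*)}]
\item the 2-Segal horn inclusions $\Lambda^{i,j}[n]\into\Delta[n]$ with $i=0$ or $j=n$;
\item the set $\{\Lambda^{0,2}[3]\into\Delta[3],\ \Lambda^{1,3}[3]\into\Delta[3]\}\boxprod\Bdry$;
\item the inclusions $A^j[\pm n]\into\Delta[\pm n]$ with $1<j<n$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) We show by induction on $i$ that $\Lambda^{i,j}[n]\into\Delta[n]$ lies in the class generated by (a). We may assume $0<i$ and $j<n$. Put $C=\{1,\ldots,n-1\}\sm\{i,j\}$, which contains $i+1$. Let $A\cin\Delta[n+1]$ be the subcomplex whose missing words are those containing $C\cup\{n+1\}$ or $C\cup\{0,n\}$. The coface $d^{n+1}$ takes $\Lambda^{i,j}[n]$ into $A$. The codegeneracy $s^n$ takes $A$ into $\Lambda^{i,j}[n]$, since a word whose image contains $C\cup\{0,n\}$ contains $C$, $0$, and one of $n$ and $n+1$. Our horn inclusion is therefore a retract of $A\into\Delta[n+1]$.

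The twenty missing words of $A$ form five blocks:
\[
\begin{array}{c|l|c}
\text{rank} & \text{shortest word} & \text{pivots}\\ \hline
1 & C\cup\{n+1\} & 0,\ j\\
2 & C\cup\{i,n+1\} & 0,\ j\\
3 & C\cup\{n,n+1\} & i,\ j\\
4 & C\cup\{0,n\} & i,\ n+1\\
5 & C\cup\{0,j,n\} & i,\ n+1
\end{array}
\]
No top contains the shortest word of a later block, so Lemma \ref{lem:blocks} applies. In every block but the third, one pivot is the first or last letter of the top, so the horn belongs to (a). The third block is attached along $\Lambda^{i-1,j-1}[n]$, which is covered by the inductive hypothesis.

The sets (b) and (c) are closed under opposites, up to isomorphism. By (a), it now suffices to show that each consists of 2-Segal anodyne maps and generates the inclusions $h\colon\Lambda^{0,j}[n]\into\Delta[n]$ with $1<j<n$.

(b) These maps are 2-Segal anodyne by Proposition \ref{prop:hornprod}. Define $f\colon[n]\to[3]\times[n]$ by $f(k)=(e,k)$, where $e=0,1,2,3$ according as $k=0$, $0<k<j$, $k=j$, or $k>j$. It has the monotone retraction
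\[
p(0,k)=0,\qquad p(1,k)=\min(k,j),\qquad p(2,k)=j,\qquad p(3,k)=\max(k,j).
\]
The map $f$ takes the horn into $\Delta[3]\times\Lambda^{0,j}[n]$. For $k\neq 0,j$, the only preimage of $k$ under $p$ is $f(k)$. So if $p(\sigma)$ lies outside the horn, then $\sigma$ contains all of these letters $f(k)$, including $(1,1)$ and $(3,n)$. In that case $\sigma$ lies outside both $\Lambda^{0,2}[3]\times\Delta[n]$ and $\Delta[3]\times\Lambda^{0,j}[n]$. Thus $h$ is a retract of $(\Lambda^{0,2}[3]\into\Delta[3])\boxprod h$, which lies in the class generated by (b) by \eqref{eq:sat}.

(c) A word is missing from $A^j[\pm n]$ exactly when it contains $k$ or $-k$ for every $k\in\{1,\ldots,n\}\sm\{j\}$. This condition does not involve $\pm j$. It provides a letter $\pm 1$ between $-j$ and $j$ and a letter $\pm n$ outside them, so the inclusion is 2-Segal anodyne by Corollary \ref{cor:fixed}.

Define $f\colon\Delta[n]\to\Delta[\pm n]$ by $f(0)=-j$ and $f(k)=k$ for $k>0$, with retraction $p(k)=\max(k,0)$. For $k\in\{1,\ldots,n\}\sm\{j\}$, the map $f$ takes words omitting $k$ to words omitting $\pm k$, and $p$ takes words omitting $\pm k$ to words omitting $k$. Hence $h$ is a retract of $A^j[\pm n]\into\Delta[\pm n]$.
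\end{proof}

\begin{rmk}
The retractions above come from \cite[Props.~4.5, 5.1, and 6.7]{Feller}. In the first of those proofs, the face $d_0\Delta[n+1]$ is attached along a generalized horn which also lacks its last face. That last face is the word $1\cdots n$, which already lies in $A$, so the horn that occurs is $\Lambda^{i-1,j-1}[n]$. This is why we use induction on $i$.
\end{rmk}

Sets which generate the same saturated class define the same extension property. By adjunction, we recover \cite[Thm.~4.6, Cor.~5.6, and Prop.~6.7]{Feller}.

\begin{cor}\label{cor:criteria}
For a simplicial set $X$, the following conditions are equivalent.
\begin{enumerate}
\item $X$ is a quasi-2-Segal set.
\item Both path spaces of $X$ are quasi-categories.
\item The restrictions from $\Map(\Delta[3],X)$ to $\Map(\Lambda^{0,2}[3],X)$ and to $\Map(\Lambda^{1,3}[3],X)$ are trivial fibrations.
\item The edgewise subdivision $\esd X$ is a quasi-category.
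\end{enumerate}
\end{cor}

\end{document}
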